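\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\lev}{\operatorname{lev}^{\leq}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{A short proof of the weak compactness of sublevel sets in complete locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a proper function on a complete locally convex space. P\'erez-Aros and Thibault proved that if $f-x^*$ has a minimizer for each $x^*$ in a Mackey open set, then all these functions $f-x^*$ have relatively weakly compact sublevel sets. We prove this in a few lines, by applying James' classical theorem to the union of a weakly compact set and the set of points $x/f(x)$. The same argument gives their abstract version of the theorem, and shows that minimizers are needed only along one level set of the conjugate function.
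\end{abstract}

\section{Introduction}

Our starting point is the compactness theorem of R. C. James (see \cite[Theorem 6]{James}, or \cite{Pryce}).

\begin{theorem}\label{thm:James}
Let $B$ be a nonempty bounded closed convex subset of a real complete Hausdorff locally convex space $X$. If each $x^*\in X^*$ attains its supremum on $B$, then $B$ is weakly compact.
\end{theorem}

J. Saint Raymond \cite[Theorem 2.4]{SR} obtained a version for functions on a Banach space, and W. B. Moors \cite{Moors} gave a short deduction of that version from Theorem \ref{thm:James}. Both assume that $f-x^*$ has a minimizer for \emph{every} $x^*\in X^*$. P. P\'erez-Aros and L. Thibault \cite[Theorem 3.9]{PT} showed that a Mackey open set of functionals is enough.

\begin{theorem}\label{thm:PT}
Let $X$ be as above, let $f:X\to\R\cup\{+\infty\}$ be proper, and let $U\subseteq X^*$ be open for the Mackey topology. If $f-x^*$ attains its minimum for each $x^*\in U$, then $\{x\in X: f(x)-\langle x^*,x\rangle\leq\gamma\}$ is relatively weakly compact for all $x^*\in U$ and $\gamma\in\R$.
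\end{theorem}

The proof in \cite{PT} builds a barrier function on the polar of a weakly compact set, takes its conjugate $\varphi$, and uses Moreau's inf-compactness theorem to place $\varphi$ in a class $\mathcal E(K)$ defined by four conditions. Following Moors, it then maps $\Epi f+\Epi\varphi$ into $X\times\R$ by $(x,\alpha)\mapsto\alpha^{-1}(x,-1)$, applies James' theorem there, and returns to $f$ through an inf-convolution. Related results in Banach spaces were obtained by F. Delbaen and J. Orihuela \cite{DO1,DO2}. The later treatments of D. J. Farrell and Moors \cite{FM,Moors22} start from a generalised James theorem (see \cite{MW}), while \cite{PT23} starts from the results of \cite{PT}.

In this note we normalize $f$ to be positive, take a weakly compact set $C$ with $C^\circ\subseteq U$, and apply James' theorem in $X$ itself to
\[
C\cup\{x/f(x): x\in\dom f\}.
\]
The barrier function, the class $\mathcal E(K)$, Moreau's theorem, the inf-convolution and the extra dimension all disappear. The only non-elementary tool is Theorem \ref{thm:James}. It is also used in \cite{Moors,PT}, and it is itself the case $f=\delta_B$, $U=X^*$ of Theorem \ref{thm:PT}.

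The plan of dividing by the value of the function, locating a zero by the intermediate value theorem, and then invoking James' theorem is due to Moors \cite{Moors} and is followed in \cite{PT}. Maximizing a ratio by finding a zero of a parametric maximum is also a classical device of fractional programming \cite{Dinkelbach}. Our contribution is to handle the localization by a union with $C$, and to observe that the second coordinate of Moors' map is unnecessary. The detailed comparison above is with \cite{PT}; we have not examined the full texts of \cite{DO1,DO2,FM,Moors22,PT23}.

\section{Notation and preliminaries}

From now on $X$ is a real complete Hausdorff locally convex space with dual $X^*$. For a nonempty set $A\subseteq X$ we write $\delta_A$ for the function equal to $0$ on $A$ and to $+\infty$ elsewhere, and
\[
\sigma_A(x^*):=\sup_{x\in A}\langle x^*,x\rangle,\qquad A^\circ:=\{x^*\in X^*:\sigma_A(x^*)\leq1\}.
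\]
The polars of the nonempty weakly compact circled convex subsets of $X$ form a basis of neighborhoods of zero for the \emph{Mackey topology} of $X^*$.

A function $f:X\to\R\cup\{+\infty\}$ is \emph{proper} if $\dom f:=\{x:f(x)<+\infty\}$ is nonempty. Its epigraph is denoted by $\Epi f$ and its \emph{conjugate} by $f^*(x^*):=\sup_{x\in X}(\langle x^*,x\rangle-f(x))$. For $\gamma\in\R$ put
\[
\lev_f(\gamma):=\{x: f(x)\leq\gamma\},\qquad S_f(\gamma):=\{(x,\alpha)\in X\times\R: f(x)\leq\alpha\leq\gamma\}.
\]
A proper function $f$ is \emph{epi-pointed} if $f^*$ is finite and Mackey continuous at some point. Since $f^*$ is convex, this holds as soon as $f^*$ is bounded above on a Mackey neighborhood of a point.

We shall use two standard facts.

\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} \emph{If $0\in A\subseteq X$ and each $x^*\in X^*$ attains its supremum on $A$, then $A$ is contained in a weakly compact circled convex set $D$.}

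Indeed, the closed convex hull $B$ of $A$ satisfies $\sigma_B=\sigma_A$. So $B$ is weakly bounded, hence bounded, and Theorem \ref{thm:James} applies to it. Take $D:=B-B$.

\item\label{F2} \emph{If $f$ is proper and $f^*$ is finite at $0$ and at $u^*$, then $t\mapsto f^*(tu^*)$ is finite and continuous on $[0,1]$.}

Indeed, this function is a supremum of affine functions, so it is convex and lower semicontinuous. By convexity it is also finite and upper semicontinuous on $[0,1]$.
\end{enumerate}

\section{Main results}

We first prove Theorem \ref{thm:PT}, with all the conclusions stated in \cite[Theorem 3.9]{PT}. We then recover the abstract theorem \cite[Theorem 3.2]{PT}, and end with some directional consequences. No convexity or semicontinuity of $f$ is assumed.

\begin{theorem}\label{thm:main}
Let $U\subseteq X^*$ be nonempty and Mackey open, and let $f:X\to\R\cup\{+\infty\}$ be a proper function such that $f-x^*$ attains its minimum for each $x^*\in U$. Then $\lev_{f-x^*}(\gamma)$ and $S_{f-x^*}(\gamma)$ are relatively weakly compact for all $x^*\in U$ and $\gamma\in\R$, and $f$ is epi-pointed.
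\end{theorem}

\begin{proof}
Fix $x^*\in U$. Replacing $U$ by $U-x^*$ and $f$ by $f-x^*$ plus a constant, we may assume that $x^*=0$ and $\inf_Xf>0$. Choose a weakly compact set $C\ni0$ with $C^\circ\subseteq U$, and put
\[
A:=C\cup\{x/f(x):x\in\dom f\}.
\]

We show that each $u^*\in X^*$ attains its supremum on $A$. If $\sigma_A(u^*)=\sigma_C(u^*)$, it does so at a point of $C$, by compactness. Otherwise, after multiplying $u^*$ by a positive number,
\[
0\leq\sigma_C(u^*)<1<\sigma_A(u^*)\leq+\infty .
\]
Then $tu^*\in C^\circ\subseteq U$ for all $t\in[0,1]$, so $f^*(u^*)$ is finite. Also $\langle u^*,x\rangle>f(x)$ for some $x$, so $f^*(u^*)>0>f^*(0)$. By \ref{F2} there is $\eta\in\,]0,1[$ with $f^*(\eta u^*)=0$. Thus $f-\eta u^*$ has infimum $0$, which is attained at some $x_0$ because $\eta u^*\in U$. Dividing by $f(x)$ gives
\begin{equation}\label{eq:max}
\langle\eta u^*,x/f(x)\rangle\leq1\quad\text{for all }x\in\dom f,\quad\text{with equality for }x=x_0.
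\end{equation}
Since $\eta u^*\leq1$ on $C$ as well, $u^*$ attains its supremum on $A$ at $x_0/f(x_0)$.

By \ref{F1}, $A$ lies in a weakly compact circled convex set $D$. So $x\in f(x)D$ for every $x\in\dom f$, and therefore
\begin{equation}\label{eq:incl}
\lev_f(\gamma)\subseteq\gamma D,\qquad S_f(\gamma)\subseteq\gamma D\times[0,\gamma],\qquad f^*\leq0\ \text{ on }D^\circ .
\end{equation}
(For $\gamma\leq0$ both $\lev_f(\gamma)$ and $S_f(\gamma)$ are empty.) These are the three conclusions.
\end{proof}

In \cite{PT} the preceding theorem is deduced from an abstract one, whose statement needs the following definition. For $K\subseteq X^*$, let $K_\infty$ be the cone of all $u^*$ such that $K$ contains a half-line $\{x^*+\lambda u^*:\lambda\geq0\}$.

\begin{definition}[{\cite[Definition 3.1]{PT}}]\label{def:E}
Let $0\in K\subseteq X^*$. A function $\varphi:X\to\R\cup\{+\infty\}$ belongs to $\mathcal E(K)$ when:
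\begin{enumerate}[label=(\roman*)]
\item $\varphi^*(0)=0$, that is, $\inf_X\varphi=0$;
\item $K_\infty\subseteq\dom\varphi^*\subseteq K$;
\item for each $x^*\in K\setminus K_\infty$, the finite values of $\varphi^*(\eta x^*)$, $\eta>0$, are unbounded above;
\item $\varphi-x^*$ attains its minimum for each $x^*\in\dom\varphi^*$.
\end{enumerate}
\end{definition}

The next theorem contains \cite[Theorem 3.2]{PT}. Its first conclusion shows that the abstract hypothesis is no more general than that of Theorem \ref{thm:main}. Here $(f\square\varphi)(x):=\inf_{z\in X}(f(z)+\varphi(x-z))$.

\begin{theorem}\label{thm:abstract}
Suppose that $0\in K\subseteq X^*$, that $[0,+\infty[\,K=X^*$ and that $\varphi\in\mathcal E(K)$. Then $K$ is a Mackey neighborhood of zero. If moreover $f$ is a proper function such that $f-x^*$ attains its minimum for each $x^*\in K$, then for all $\gamma\in\R$ the sets
\[
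\lev_f(\gamma),\quad S_f(\gamma),\quad S_{f\square\varphi}(\gamma),\quad\{(x,\alpha)\in\Epi f+\Epi\varphi:\alpha\leq\gamma\}
\]
are relatively weakly compact.
\end{theorem}

\begin{proof}
We run the same argument with $C=\{0\}$. Put $g:=\varphi+1$, so that $\inf_X g=1$ and $g^*=\varphi^*-1$, and let $A:=\{0\}\cup\{x/g(x):x\in\dom g\}$.

Let $u^*\in X^*$. If $\sigma_A(u^*)=0$, the supremum is attained at $0$. Otherwise we may rescale $u^*$ so that $u^*\in K$. Then some positive multiple $v^*$ of $u^*$ satisfies $0<g^*(v^*)<+\infty$. For $u^*\notin K_\infty$ this follows from (iii). For $u^*\in K_\infty$, all positive multiples lie in $\dom g^*$ by (ii), and we take one with $\sigma_A(v^*)>1$. By \ref{F2} there is $\eta>0$ with $g^*(\eta v^*)=0$, and by (iv) the function $g-\eta v^*$ has a minimizer $x_0$. As in \eqref{eq:max}, $u^*$ attains its supremum on $A$ at $x_0/g(x_0)$.

By \ref{F1}, the relations \eqref{eq:incl} hold for $g$ and some weakly compact circled convex set $D$. Hence the sublevel sets of $\varphi$ are relatively weakly compact, and $D^\circ\subseteq\dom\varphi^*\subseteq K$. This proves the first assertion.

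Theorem \ref{thm:main}, applied with $U$ the Mackey interior of $K$ and $x^*=0$, now handles $\lev_f(\gamma)$ and $S_f(\gamma)$. The fourth set is contained in the third. Finally, let $m:=\min_Xf$ and $(x,\alpha)\in S_{f\square\varphi}(\gamma)$. Then $x=a+b$ with $f(a)+\varphi(b)\leq\gamma+1$. Since $f\geq m$ and $\varphi\geq0$, it follows that
\[
(x,\alpha)\in\big(\lev_f(\gamma+1)+\lev_\varphi(\gamma+1-m)\big)\times[m,\gamma],
\]
and this set is relatively weakly compact.
\end{proof}

The proof of Theorem \ref{thm:main} calls for a minimizer only at a zero of $f^*$. It therefore gives the following sharper statement.

\begin{corollary}\label{cor:level}
Let $f$ be proper, let $U\subseteq\dom f^*$ be Mackey open, let $x^*\in U$, and let $c>f^*(x^*)$ be a real number. Suppose that $f-u^*$ attains its minimum for each $u^*\in U$ with $f^*(u^*)=c$. Then $\lev_{f-x^*}(\gamma)$ and $S_{f-x^*}(\gamma)$ are relatively weakly compact for all $\gamma\in\R$.
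\end{corollary}

\begin{proof}
Replacing $f$ by $f-x^*+c$ and $U$ by $U-x^*$, we may assume that $x^*=0$, $c=0$ and $\inf_Xf=-f^*(0)>0$. After this normalization, the proof of Theorem \ref{thm:main} uses its hypothesis twice: to know that $f^*(u^*)$ is finite for some $u^*\in U$, and to find $x_0$ when $\eta u^*\in U$ and $f^*(\eta u^*)=0$. Both facts are available here.
\end{proof}

Indicator functions give a directional form of James' theorem.

\begin{corollary}\label{cor:dir}
Let $B\subseteq X$ be nonempty and bounded, let $U\subseteq X^*$ be Mackey open, and suppose that $\sigma_B(x^*)<c$ for some $x^*\in U$ and $c\in\R$. If each $u^*\in U$ with $\sigma_B(u^*)=c$ attains its supremum on $B$, then $B$ is relatively weakly compact.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:level} to $f:=\delta_B$, whose conjugate $\sigma_B$ is finite everywhere, and note that $B=\lev_{f-x^*}(\sigma_B(-x^*))$.
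\end{proof}

Taking $c<0$ gives the theorem of Delbaen--Orihuela and P\'erez-Aros--Thibault that is reproved in \cite{FM}. Taking also $U=X^*$, and for $B$ the difference of two strictly separated bounded closed convex sets, gives the one-sided James theorem of \cite{COP,MoorsOne} and \cite[Corollary 3.8]{PT}.

\begin{example}
{\rm The assumption $U\subseteq\dom f^*$ cannot be removed from Corollary \ref{cor:level}. As in \cite{PT}, let $f$ be the norm of a non-reflexive Banach space. Then $f^*$ takes only the values $0$ and $+\infty$, so the attainment hypothesis is vacuous for $U=X^*$, $x^*=0$ and $c=1$. Yet $\lev_f(1)$ is not relatively weakly compact.}\hfill$\square$
\end{example}

\end{document}
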